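\documentclass{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pf}{\noindent\emph{[Proof]}\ }
\begin{document}

\title{A knot bounding gropes of arbitrarily large height is trivial
\footnote{Mathematics subject classification 57K10, 57K16, 57K30}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the size of an embedded grope in terms of the knot that it spans. If a nontrivial knot in a closed oriented 3-manifold bounds a symmetric grope of height $h$, then $h$ is at most linear in the number of tetrahedra of the exterior, in the crossing number, and in the hyperbolic volume. For gropes of arbitrary shape the class is bounded, unless the longitude lies in every term of the lower central series of the complement of an incompressible Seifert surface. This proves a conjecture of Freedman for symmetric gropes on all knots, and for all gropes on small knots and Montesinos knots. We also show that long cables bound no grope of class three, whatever their finite type invariants.
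\end{abstract}

\section{Introduction}

\subsection{Origins}
Conant [C1] proved that a knot in $S^3$ which bounds an embedded grope of class $n$ has the same type $\lceil n/2\rceil$ invariants as the unknot. A knot bounding gropes of every class would therefore be invisible to all finite type invariants. In the same paper he records Freedman's conjecture that no nontrivial knot does this.

The gropes of different classes need not be related to one another. Their stages may have any genus, and may be compressible. The knot group does not help either, since the longitude lies in every term of its lower central series. So one needs a bound, depending only on the knot, which holds for each finite grope separately. This paper gives such bounds.

\subsection{Gropes}
A grope of class 1 is a circle. Any other grope starts with a compact connected oriented surface with one boundary circle, the \emph{bottom stage}, and a symplectic basis of curves $\alpha_i,\beta_i$ on it. Gropes $A_i,B_i$ are attached to these curves along their boundaries. The \emph{class} of the result $G$ is $\min_i({\rm class}\,A_i+{\rm class}\,B_i)$. If the class is $n$, then $\partial G$ lies in the term $\gamma_n\pi_1G$ of the lower central series. We write $\gamma_\omega=\bigcap_n\gamma_n$.

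A circle is \emph{symmetric of height} 0, and $G$ is symmetric of height $h$ if all the $A_i$ and $B_i$ are symmetric of height $h-1$. Such a grope has class $2^h$, and its surfaces lie in levels $1,\dots,h$. All our gropes are embedded as PL subcomplexes.

\subsection{Statement of results}
Let $K$ be a null-homologous knot in a closed oriented 3-manifold, $E$ its exterior, and $\lambda\subset\partial E$ its longitude. Seifert surfaces are connected and properly embedded in $E$. The knot is \emph{trivial} if it bounds a disk.

We assume that $E$ is irreducible, as it is for knots in $S^3$. This loses nothing: by Section \ref{red}, in general one may replace $E$ by its irreducible summand containing $\partial E$.

\begin{theorem}\label{height}
Suppose $K$ is nontrivial and bounds a symmetric grope of height $h$.
\begin{itemize}
\item[(a)] There are $2h-1$ disjoint incompressible Seifert surfaces for $K$ such that no two consecutive ones are parallel across the annulus of $\partial E$ between them.
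\item[(b)] If $E$ has a triangulation with $t$ tetrahedra, then $h\le \frac52t+1$.
\item[(c)] There is a universal constant $C$ such that $h\le C\,{\rm vol}(E)$ if $E$ is hyperbolic, and $h\le Cc$ if $K\subset S^3$ has a diagram with $c$ crossings.
\end{itemize}
\end{theorem}

The next theorem allows gropes of any shape.

\begin{theorem}\label{class}
For each nontrivial $K$ there is an $n$ with the following property. If $K$ bounds a grope of class at least $n$, then it has an incompressible Seifert surface $R$ such that $\lambda\in\gamma_\omega\pi_1(E\setminus R)$.
\end{theorem}

\begin{corollary}\label{small}
Let $K$ be nontrivial. Suppose every closed incompressible surface of positive genus in $E$ contains a loop freely homotopic to a meridian. Then the gropes bounded by $K$ have bounded class.
\end{corollary}

This covers small knots, whose only such surface is the boundary torus. By Oertel's classification [O] it covers all Montesinos knots as well.

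Our last result shows that no converse of Conant's theorem holds in any degree.

\begin{theorem}\label{cable}
Let $J\subset S^3$ be a nontrivial knot whose exterior has a triangulation with $t$ tetrahedra. If $p>5t$, then the $(p,1)$-cable of $J$ bounds no grope of class at least $3$, and has no Seifert surface whose genus equals the rank of its Seifert form.
\end{theorem}

We do not prove all of Freedman's conjecture. The case left open is that of non-symmetric gropes on knots which satisfy the conclusion of Theorem \ref{class}. See Section \ref{open}.

\subsection{Earlier work}
The known obstructions to bounding a grope of high class come from finite type invariants [C1], [C2]. They apply only when some such invariant is already known to be nontrivial on $K$. Carmi and Cohen [CC] have recently announced that finite type invariants detect the unknot. With [C1] this would give the qualitative conjecture in $S^3$. We do not use that claim, and it does not address other manifolds or linear bounds.

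Conant and Teichner [CT] characterized finite type equivalence by grope cobordism, which is a weaker relation than bounding a grope. The closest results in spirit to ours are those of Howards and Luecke [HL] and Kalfagianni and Lin [KL]. They use the genus to bound the size of a Gusarov scheme whose moves are single crossing changes. Garoufalidis and Teichner [GT] used the Kontsevich integral to find Alexander polynomial one knots with no Seifert surface whose genus equals the rank of the Seifert form. Theorem \ref{cable} gives such knots by a classical argument.

Our tools are classical. The count in Section 3 is that of Kneser and Haken [H], whose finiteness theorem is studied further in [FF]. Compressing nested surfaces simultaneously is familiar from the end reductions of Brin and Thickstun [BT]. Splitting the complement of a surface into a bounded part and an $I$-bundle goes back to Kneser, and is developed in [FO]. What we add are two properties which a grope passes to nearby Seifert surfaces and which survive compression, although the grope itself does not.

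\subsection{Synopsis}
Section 2 defines the two properties and shows that they survive compression. Section 3 counts the regions between incompressible Seifert surfaces. Theorem \ref{height} is proved in Section 4, Theorem \ref{class} in Section 5, and Theorem \ref{cable} in Section 6.

From now on $K$ is nontrivial. Thus every Seifert surface has positive genus, and $\lambda\ne1$ in $\pi_1E$ by Dehn's lemma. The torus $\partial E$ is incompressible, since otherwise $E$ would be a solid torus and $\lambda$ would bound a disk.

\section{Slabs and their compression}

\subsection{Slabs}
\begin{definition}
A \emph{slab} is a compact 3-dimensional submanifold $Y\subset E$ which meets $\partial E$ in an annulus $A$ with core $\lambda$. Its frontier is required to be a disjoint union $F^-\sqcup F^+$ of properly embedded surfaces, each containing one circle of $\partial A$.

A \emph{stack} is a sequence of slabs $Y_1,\dots,Y_m$ in which the frontier of $Y_i$ is $F_{i-1}\sqcup F_i$, $Y_i\cap Y_{i+1}=F_i$, and non-consecutive slabs are disjoint.
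\end{definition}

Slabs may be disconnected, and $F^\pm$ may have closed components. Let $\widehat Y$ be $Y$ with a 2-handle attached along $A$. Its boundary is the union of the capped surfaces $\widehat F^-$ and $\widehat F^+$, which we orient as parts of $\partial\widehat Y$.

\begin{definition}
The \emph{depth} of $Y$ is the supremum of those $n$ for which $\lambda$ lies in $\gamma_n$ of the fundamental group of the component of $Y$ containing $A$. The slab is \emph{opaque} if
\[
\langle u\cup v,[\widehat F^-]\rangle=0\qquad\text{for all }u,v\in H^1(\widehat Y;\Q).
\]
\end{definition}

Since $[\widehat F^-]+[\widehat F^+]=0$ in $H_2(\widehat Y)$, either surface may be used in this definition. If $a_j,b_j$ is a symplectic basis of $H_1(\widehat F^-;\Q)$, the pairing equals
\begin{equation}\label{pair}
\sum_j\big(u(a_j)v(b_j)-u(b_j)v(a_j)\big).
\end{equation}
So $Y$ is opaque whenever one member of each pair $a_j,b_j$ is null-homologous in $Y$.

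\subsection{Disk surgery}
Consider a stack, and a disk $D$ in the interior of $E$ which meets $\bigcup F_i$ exactly in $\partial D\subset F_j$. The curve $\partial D$ may be inessential. The disk lies in one of the two regions adjacent to $F_j$, each of which is a slab or the outside of the stack. Transfer a neighborhood $D\times I$ to the other region. We get a new stack, in which $F_j$ has been surgered along $D$. We call this \emph{disk surgery}.

\begin{lemma}\label{surgery}
Disk surgery does not lower the depth of any slab, and it keeps opaque slabs opaque.
\end{lemma}

\pf Suppose a slab $Y$ changes to $Y'$. The old and new surfaces $\widehat F^-$ are homologous in the larger of $\widehat Y$ and $\widehat Y'$, since they are equal or differ by $\partial(D\times I)$.

If $Y$ gains $D\times I$, then $Y\subset Y'$, so the depth does not drop. Classes $u,v$ on $\widehat Y'$ restrict to $\widehat Y$, and their product vanishes on $[\widehat F^-]$ if $Y$ is opaque.

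If $Y$ loses $D\times I$, then $Y$ is $Y'$ with a 1-handle attached. The fundamental group of the component of $Y'$ containing $A$ is a free factor of the corresponding group for $Y$. It is therefore a retract, and the depth does not drop. Also $H^2(\widehat Y,\widehat Y')=0$, so any two classes in $H^1(\widehat Y';\Q)$ extend over $\widehat Y$. If $Y$ is opaque, their product vanishes on $[\widehat F^-]$. $\Box$

\begin{lemma}\label{compress}
Disk surgeries convert any stack into one in which every component of every $F_i$ is a sphere or is incompressible in $E$.
\end{lemma}

\pf Suppose some component is compressible. The usual innermost disk argument gives a compressing disk for some component whose interior misses all the $F_i$. Surgery on it lowers the sum of the squares of the genera of the components. So the process stops. $\Box$

Call such a stack \emph{compressed}. In a compressed stack, the component $R_i$ of $F_i$ which has boundary is an incompressible Seifert surface.

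\subsection{Reducible exteriors}\label{red}
Lemma \ref{surgery} did not use irreducibility. Suppose that $E=E_0\#Q$ along a sphere $S$, with $E_0$ irreducible and $Q$ closed. Surgeries along innermost disks of $S$ make the $F_i$ disjoint from $S$. Now replace the punctured $Q$ by a ball, and give the ball to the region which contained $S$. The result is a stack in $E_0$.

Each old slab maps to the new one. The map sends the part in $Q$ into the ball if the slab contained $S$, and to a point otherwise. It preserves $\lambda$ and carries $[\widehat F^-]$ to the new $[\widehat F^-]$. So depth does not drop and opacity is kept. Gropes enter our proofs only through the stacks that they determine. Hence the results hold for arbitrary $E$ with $E_0$ in its place.

\section{Counting regions}

Let $\mathcal R$ be a union of at least two disjoint incompressible Seifert surfaces. Their boundaries cut $\partial E$ into annuli. Call such an annulus $A$ a \emph{product annulus} if the component of $E$ cut along $\mathcal R$ which contains it is $R\times I$, with $A=\partial R\times I$.

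\begin{lemma}\label{notproduct}
Let $Y_i$ be an opaque slab in a compressed stack, and let $\mathcal R=\bigcup R_j$. Then $Y_i\cap\partial E$ is not a product annulus.
\end{lemma}

\pf Suppose it lies in a product $P=R_{i-1}\times I$. Any component of any $F_j$ in the interior of $P$ is closed. It must be a sphere, since $\pi_1P$ is free and closed incompressible surfaces are $\pi_1$-injective. So the component of $Y_i$ which meets $\partial E$ is $P$ with some balls removed.

Since $\widehat R_{i-1}$ has positive genus, it carries two classes $u,v$ with nonzero product. Extend them over this component of $\widehat Y_i$ by projection, and over the other components by zero. The spheres contribute nothing, so $\langle u\cup v,[\widehat F_{i-1}]\rangle\neq0$. This contradicts opacity. $\Box$

We use two standard facts [M]. In an irreducible manifold bounded by tori, a connected two-sided incompressible surface of positive genus is boundary incompressible. In an irreducible manifold with incompressible boundary, an incompressible and boundary incompressible surface with no sphere or disk components can be isotoped to be normal in any triangulation.

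A normal surface cuts each tetrahedron into \emph{pieces}. Call a piece \emph{plain} if it lies between two parallel normal disks. A plain piece is a prism, fibered by intervals. A tetrahedron contains at most five types of normal disk, and each family of parallel disks has two outer sides. So at most ten sides of normal disks in a tetrahedron face pieces which are not plain.

\begin{lemma}\label{count}
Let $L\subset E$ be a link, possibly empty, whose exterior $E_L$ is irreducible and has a triangulation with $t$ tetrahedra. Then at most $5t$ of the annuli cut out by $\partial\mathcal R$ fail to be product annuli.
\end{lemma}

\pf Isotop $\mathcal R$ to meet $L$ transversely in as few points as possible, and put $\mathcal R'=\mathcal R\cap E_L$. We claim that $\mathcal R'$ is incompressible in $E_L$. Otherwise there is a compressing disk $D$ with interior disjoint from $\mathcal R'$. Its boundary bounds a disk $D'\subset\mathcal R$, which must meet $L$. The sphere $D\cup D'$ bounds a ball in $E$. The interior of this ball misses $\mathcal R$, because every component of $\mathcal R$ reaches $\partial E$. Moving $D'$ across the ball removes intersections with $L$, a contradiction.

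The boundary of $E_L$ is incompressible, since $E_L$ is irreducible and is not a solid torus. So we may make $\mathcal R'$ normal.

Each annulus $A$ is adjacent to two sides of components of $\mathcal R'$, and different annuli are adjacent to different sides. Suppose that on one of the two sides adjacent to $A$, every normal disk faces a plain piece. These pieces fit together along their vertical faces to form a whole component of $E_L$ cut along $\mathcal R'$. That component is an $I$-bundle with $A$ in its vertical boundary. The two ends of $A$ lie on different components of $\mathcal R'$, so the bundle is a product. Its other vertical annuli lie between consecutive meridians of $L$. Filling them in shows that $A$ is a product annulus.

Thus each annulus which is not a product annulus accounts for at least two sides of normal disks facing pieces which are not plain. There are at most $10t$ such sides. $\Box$

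\section{Symmetric gropes}

\subsection{The neighborhood of a grope}\label{nbhd}
Let $G$ be any grope bounded by $K$, with bottom stage $\Sigma$. We identify it with $G\cap E$. Each grope attached to $\Sigma$ leaves $\Sigma$ on one definite side.

If gropes of class greater than 1 are attached to both $\alpha_i$ and $\beta_i$, they leave on opposite sides. To see this, take a small sphere about the point $\alpha_i\cap\beta_i$. If both left on the same side, they would meet one hemisphere in two disjoint arcs with interlaced endpoints, which is impossible.

The frontier of a thin regular neighborhood $N(G)$ therefore consists of two surfaces $F^\pm(G)$, which can be described recursively. To get $F^\epsilon(G)$, push $\Sigma$ off to the side $\epsilon$. For each grope $G'$ leaving on that side, delete an annulus about $\partial G'$. Then glue $F^+(G')$ and $F^-(G')$ to the two new boundary circles. In particular $N(G)$ is a slab, and its depth is at least the class of $G$.

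\subsection{Proof of Theorem \ref{height}}
The case $h=1$ is immediate, so let $G$ be symmetric of height $h\ge2$. Let $G_k$ be the union of its first $k$ levels. Choose nested regular neighborhoods $N_1\subset\dots\subset N_h$ of $G_1,\dots,G_h$, each disjoint from the frontier of the next. Choose them so that each stage of level $k+1$ meets $N_k$ in a collar of its boundary. Put $F_k^\pm=F^\pm(G_k)$. For $1\le k<h$, let $Y_k^\epsilon$ be the slab between $F_k^\epsilon$ and $F_{k+1}^\epsilon$.

\begin{lemma}\label{opaque}
Each slab $Y_k^\epsilon$ is opaque.
\end{lemma}

\pf We first show that $F_k^\epsilon$ is a planar surface with pushed-off copies of level $k$ stages attached along their boundaries. For $k=1$ it is a single such copy. For $k>1$, exactly one curve from each pair $\alpha_i,\beta_i$ carries a grope on the side $\epsilon$. Cutting $\Sigma$ along these curves leaves a planar surface. By induction each new boundary circle is capped by a surface of the stated form, and this proves the claim.

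It follows that the symplectic bases of these copies together form a symplectic basis of $H_1(\widehat F_k^\epsilon)$. Consider one copy, obtained by pushing a level $k$ stage $S$ off to one side. From each symplectic pair on $S$, one curve carries a level $k+1$ stage $S'$ leaving on that side. The surface $S'\cap Y_k^\epsilon$ is bounded by the pushed-off copy of this curve. So one member of every pair is null-homologous in $Y_k^\epsilon$, and (\ref{pair}) vanishes. $\Box$

The neighborhood $N_1$ is a product. Absorb it into $Y_1^-$, which does not change that slab up to homeomorphism. Then
\[
Y_{h-1}^-,\ \dots,\ Y_1^-,\ Y_1^+,\ \dots,\ Y_{h-1}^+
\]
is a stack of $2h-2$ opaque slabs. Compress it by Lemma \ref{compress}. The slabs stay opaque by Lemma \ref{surgery}. We obtain disjoint incompressible Seifert surfaces $R_0,\dots,R_{2h-2}$. By Lemma \ref{notproduct}, none of the $2h-2$ annuli between consecutive ones is a product annulus. This proves (a).

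Lemma \ref{count} with $L$ empty gives $2h-2\le5t$, which is (b).

The exterior of a knot with $c$ crossings can be triangulated with a number of tetrahedra linear in $c$, so (b) gives the crossing number bound. For the volume bound we use the theorem of J\o rgensen and Thurston, as proved in [KR]. It gives a universal $C_0$ such that every finite volume hyperbolic $E$ contains a link $L$ of closed geodesics for which $E_L$ has a triangulation with at most $C_0{\rm vol}(E)$ tetrahedra. No component of $L$ lies in a ball, so $E_L$ is irreducible. Lemma \ref{count} gives $2h-2\le5C_0{\rm vol}(E)$. Hyperbolic volumes are bounded away from zero, so the additive constant can be absorbed. This proves (c). $\Box$

\section{Gropes of any shape}

Call a slab \emph{tight} if it is connected and its frontier is incompressible with no sphere components. In general $E$ contains infinitely many tight slabs, of unbounded genus. Nevertheless their finite depths are bounded.

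\begin{lemma}\label{depth}
There is a number $d$, depending only on $E$, such that the depth of every tight slab is at most $d$ or is infinite.
\end{lemma}

\pf Fix a triangulation of $E$ which has one vertex on $\partial E$. Such triangulations exist, and on the boundary torus isotopic essential normal curves are normally isotopic [JS]. Below, ``bounded'' means bounded in terms of this triangulation.

Let $Y$ be a tight slab, and isotop it so that its frontier is normal. The frontier meets $\partial E$ in two copies of the normal representative of $\lambda$. So $A=Y\cap\partial E$ is a union of a bounded number of polygons.

\emph{Step 1: a bounded core.} Let $Z$ be the union of $A$ and all the pieces in $Y$ which are not plain. It is a cell complex with a bounded number of cells, each with a bounded number of faces. It contains the loop $\lambda$, which we take to be a component of $\partial A$.

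Take the disjoint union of the plain pieces in $Y$, and glue two of them whenever they share a vertical face. The result is an $I$-bundle $B$ over a compact surface $S$. The slab $Y$ is obtained by attaching $B$ to $Z$ along its vertical boundary. Each rectangle of this vertical boundary lies in $A$ or is a face of a piece which is not plain. So there are boundedly many such rectangles.

Collapsing $B$ onto the union of its vertical boundary and its middle surface, we see that $Y$ deformation retracts to
\[
Z\cup_f S,\qquad f\colon\partial S\to Z,
\]
where $f$ crosses a bounded number of rectangles. No component of $S$ is closed, since $Y$ is connected.

\emph{Step 2: finitely many types.} The \emph{type} of $Y$ records the following data, up to cellular isomorphism:
\begin{itemize}
\item the complex $Z$, the loop $\lambda$, and the map $f$;
\item which circles of $\partial S$ lie on each component $S_1,\dots,S_r$ of $S$;
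\item which $S_j$ are orientable and, for those which are, the boundary orientation induced by a chosen orientation.
\end{itemize}
By Step 1 there are finitely many types. Let $g_j$ be the genus of $S_j$, or its number of cross-caps if it is not orientable. Put $g(Y)=(g_1,\dots,g_r)\in\mathbb N^r$.

\emph{Step 3: more genus means less depth.} Suppose $Y$ and $Y'$ have the same type, and $g(Y)\ge g(Y')$ in every coordinate. Collapsing surplus handles or cross-caps to points gives maps $S_j\to S_j'$ which are the identity on the boundary. Together with the identity of $Z$, they give a map $Y\to Y'$ which takes $\lambda$ to $\lambda$. Hence
\[
{\rm depth}\,Y\le{\rm depth}\,Y'.
\]

\emph{Step 4.} Fix a type, and consider the vectors $g(Y)$ of those tight slabs of this type which have finite depth. By Dickson's lemma, any subset of $\mathbb N^r$ has only finitely many minimal elements. Choose a slab of finite depth realizing each minimal vector, and do this for every type. Let $d$ be the largest depth of the finitely many slabs chosen. By Step 3, every tight slab of finite depth has depth at most $d$. $\Box$

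\vspace{1em}
\noindent\emph{[Proof of Theorem \ref{class}]}
Let $n=d+1$, and let $G$ be a grope of class at least $n$ bounded by $K$. The slab $N(G)$ has depth at least $n$. Compress it, and keep only the component which meets $\partial E$. Each sphere in the frontier of this component bounds a ball in $E$. The ball lies outside the component, since it misses $\partial E$. Fill in these balls.

The result is a tight slab $Y$, whose depth is at least $n$ by Lemma \ref{surgery}. By Lemma \ref{depth} its depth is infinite. Let $R$ be one of the two Seifert surfaces in its frontier. Then $R$ is incompressible, and $Y$ lies in $E$ cut along $R$. Hence $\lambda\in\gamma_\omega\pi_1(E\setminus R)$. $\Box$

\vspace{1em}
\noindent\emph{[Proof of Corollary \ref{small}]}
Let $R$ be any incompressible Seifert surface, and let $X$ be $E$ cut along $R$. A closed incompressible surface of positive genus in $X$ would be incompressible in $E$. It would then contain a loop homotopic to a meridian. This is impossible, since a meridian has intersection number one with $R$.

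So $X$ is irreducible, has nonempty boundary, and contains no closed incompressible surface of positive genus. Compressing its boundary therefore leaves only balls, and $X$ is a handlebody. By Magnus's theorem, $\gamma_\omega$ of a free group is trivial. Since $\lambda\neq1$, the conclusion of Theorem \ref{class} fails for every $R$. Thus $K$ bounds no grope of class at least $n$. $\Box$

\section{Cables, and the case that remains}

\subsection{Proof of Theorem \ref{cable}}
Let $K$ be the $(p,1)$-cable of $J$. Either of the objects in the theorem would give an opaque slab in $E$, as follows.

If $G$ has class at least 3, then one curve from each symplectic pair on the bottom stage bounds a surface in $G$. The capped bottom stage is homologous, up to sign, to $\widehat F^-(G)$. So $N(G)$ is opaque by (\ref{pair}).

If a Seifert surface of genus $g$ has a Seifert form of rank $g$, then the kernel of the form is a Lagrangian subspace. Its push-off to one side is null-homologous in the complement of the surface. So this complement is an opaque slab.

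It is therefore enough to show that an opaque slab forces $p\le5t$. Compress the slab, and keep the component meeting $\partial E$. Each closed component of its frontier bounds a region of $S^3$ which misses $K$. Fill in these regions. The closed components become null-homologous, so we get an opaque slab $Y$ whose frontier consists of two incompressible Seifert surfaces $R^-$ and $R^+$.

Write $E=V\cup_TE_J$, where $V$ is the cable space and $E_J$ is the exterior of $J$. Isotop $R^-\cup R^+$ to meet the torus $T$ in as few curves as possible. Its parts in $V$ and in $E_J$ are then incompressible, and none is a boundary parallel annulus.

In the Seifert fibered space $V$ such surfaces may be taken to be horizontal or vertical [W]. The components which meet $\partial E$ are horizontal, because $\lambda$ is not a fiber. They meet every fiber, so there are no vertical components. Every horizontal component meets $\partial E$. Thus each $R^\pm\cap V$ is a connected horizontal surface, and $Y\cap V$ is a product.

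By homology, $R^\pm\cap T$ consists of $p$ coherently oriented longitudes of $J$. A connected surface in $E_J$ with $k\ge1$ such boundary curves represents $k$ times a generator of $H_2(E_J,\partial E_J)$. A nonzero class represented by a connected embedded surface is primitive, so $k=1$. Hence $(R^-\cup R^+)\cap E_J$ consists of $2p$ disjoint incompressible Seifert surfaces for $J$. Since $H_2(E_J)=0$, they cut $E_J$ into $2p$ regions, each meeting $T$ in one annulus. Every other one of these regions lies in $Y$. Call them $Y_1,\dots,Y_p$.

Suppose that some $Y_i$ is a product $R\times I$, with $Y_i\cap T=\partial R\times I$. Project $Y_i$ to the closed surface $R/\partial R$, and send the rest of $\widehat Y$ to the point $\partial R$. This map has degree $\pm1$ on $\widehat R^-$. Since $R$ has positive genus, this contradicts the opacity of $Y$. So none of the $p$ annuli $Y_i\cap T$ is a product annulus. Lemma \ref{count}, applied to $J$, gives $p\le5t$. $\Box$

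\begin{corollary}
For every $n$ there is a knot in $S^3$ with trivial Alexander polynomial which has the same type $n$ invariants as the unknot, but bounds no grope of class at least $3$.
\end{corollary}

\pf We may assume $n\ge2$. By [C1] there is a nontrivial knot $J$ bounding a grope of class $2n$, and its type $n$ invariants are those of the unknot. Its Alexander polynomial is trivial, because the class is at least 3 [C2]. Composing with a cabling operation preserves the type of an invariant, and the $(p,1)$-cable of the unknot is the unknot. So the $(p,1)$-cable of $J$ has the same two properties as $J$. Take $p$ large and apply Theorem \ref{cable}. $\Box$

\subsection{The case that remains}\label{open}
The conclusion of Theorem \ref{class} does occur for nontrivial knots. Let $R$ be the usual genus one Seifert surface of the untwisted Whitehead double of a knot $J$. The complement of $R$ contains the exterior of $J$, and $\lambda$ is a commutator of the longitude of $J$ with another loop. The longitude of $J$ lies in $\gamma_\omega$ of the group of $J$, so $\lambda\in\gamma_\omega\pi_1(E\setminus R)$.

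Theorem \ref{height} bounds the height of symmetric gropes on such knots. Its proof does not bound the class of other gropes, because Lemma \ref{opaque} needs higher stages on both sides of each stage. For these knots and these gropes, our methods leave Freedman's conjecture undecided.

\vspace{2em}
\footnotesize
\noindent{\bf Bibliography}
\begin{description}
\item[{[BT]}] M. Brin and T. Thickstun, \emph{3-manifolds which are end 1-movable}, Mem. Amer. Math. Soc. {\bf 81} (1989), no. 411.
\item[{[CC]}] A. Carmi and E. Cohen, \emph{On trivial Jones--Vassiliev polynomials}, arXiv:2606.22410.
\item[{[C1]}] J. Conant, \emph{A knot bounding a grope of class $n$ is $\lceil n/2\rceil$-trivial}, arXiv:math/9907158.
\item[{[C2]}] J. Conant, \emph{Gropes and the rational lift of the Kontsevich integral}, arXiv:math/0404270.
\item[{[CT]}] J. Conant and P. Teichner, \emph{Grope cobordism of classical knots}, Topology {\bf 43} (2004).
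\item[{[FO]}] W. Floyd and U. Oertel, \emph{Incompressible surfaces via branched surfaces}, Topology {\bf 23} (1984).
\item[{[FF]}] B. Freedman and M. Freedman, \emph{Kneser--Haken finiteness for bounded 3-manifolds, locally free groups, and cyclic covers}, Topology {\bf 37} (1998).
\item[{[GT]}] S. Garoufalidis and P. Teichner, \emph{On knots with trivial Alexander polynomial}, J. Differential Geom. {\bf 67} (2004).
\item[{[H]}] W. Haken, \emph{Some results on surfaces in 3-manifolds}, in Studies in Modern Topology, Math. Assoc. Amer., 1968.
\item[{[HL]}] H. Howards and J. Luecke, \emph{Strongly $n$-trivial knots}, Bull. London Math. Soc. {\bf 34} (2002).
\item[{[JS]}] W. Jaco and E. Sedgwick, \emph{Decision problems in the space of Dehn fillings}, Topology {\bf 42} (2003).
\item[{[KL]}] E. Kalfagianni and X.-S. Lin, \emph{Knot adjacency, genus and essential tori}, Pacific J. Math. {\bf 228} (2006).
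\item[{[KR]}] T. Kobayashi and Y. Rieck, \emph{A linear bound on the tetrahedral number of manifolds of bounded volume (after J\o rgensen and Thurston)}, Contemp. Math. {\bf 560} (2011).
\item[{[M]}] S. Matveev, \emph{Algorithmic Topology and Classification of 3-Manifolds}, Springer, 2003.
\item[{[O]}] U. Oertel, \emph{Closed incompressible surfaces in complements of star links}, Pacific J. Math. {\bf 111} (1984).
\item[{[W]}] F. Waldhausen, \emph{Eine Klasse von 3-dimensionalen Mannigfaltigkeiten I}, Invent. Math. {\bf 3} (1967).
\end{description}

\end{document}
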